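# Exact vortex-lattice phase boundaries in rapidly rotating binary dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal vortex lattice of a rapidly rotating, pancake-shaped binary Bose-Einstein condensate with contact and dipole-dipole interactions. The species have equal masses, while their densities and dipole moments may differ. We work in the lowest Landau level with one vortex of each species per cell, and minimize over all cell shapes and relative displacements. Under two explicit conditions on the couplings, we prove that the square lattice is optimal exactly when two linear inequalities in the scattering lengths hold. It passes continuously into a rhombic lattice on one side and a rectangular lattice on the other. For sufficiently flat traps, the only other phase is the interlaced triangular lattice. For couplings used in earlier simulations, the square window of $^{164}$Dy-$^{162}$Dy is $0.320\le\delta\le0.923$, where $\delta$ is the ratio of inter- to intra-species scattering lengths. In $^{168}$Er-$^{164}$Dy the square lattice is optimal for $0.340\le\delta\le0.917$, up to the end of the range treated.

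## I. INTRODUCTION

A rotating Bose-Einstein condensate carries angular momentum in quantized vortices, which order into a triangular lattice [1]. With two components, inter-species repulsion favors other patterns, and interlaced square lattices have been observed [2]. Vortices have also been created in dysprosium [3], and both Er-Dy [4] and Dy-Dy [5] mixtures are now available.

Kumar, Tomio, Malomed and Gammal [6] simulated these two mixtures with dipole-dipole interactions (DDIs). For Dy-Dy they found triangular, square, rectangular and striped lattices, with the square-rectangular change near $\delta=0.9$, much as in non-dipolar gases [7,8]. For Er-Dy they found no rectangular phase. Their boundaries are numerical.

Analytical work has concentrated on fast rotation. Mueller and Ho [7] reduced the non-dipolar problem to a lattice sum and found its minimizers numerically. Luo and Wei proved their classification, first for a fixed displacement [9] and recently in full [10]. These theorems concern a single Gaussian kernel. For dipolar mixtures, the closest study is the numerical one of Ghazanfari, Keleş and Oktel [11], which takes equal moments, a thin-layer kernel and displacements along the cell diagonal. We know of no earlier proof for a dipolar mixture.

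In the present work we treat the full quasi-two-dimensional DDI. The intra- and inter-species kernels are then different functions, and they may change sign, as they do for the couplings of Ref. [6]. We reduce both to elementary kernels and prove inequalities that hold for all of these at once. Decomposing a kernel into Gaussians is a standard device [12]. We also use Montgomery's monotonicity lemmas [13], and Lemma 2 below adapts an estimate of Ref. [10]. All numerical constants are evaluations of the displayed expressions.

Section II presents the model and some elementary bounds. Section III states and proves the phase diagram and applies it to the two mixtures. Section IV summarizes the result and its limits.

## II. COUPLED DIPOLAR CONDENSATES UNDER FAST ROTATION

Consider two species of mass $M$ and mean areal densities $\rho_1,\rho_2$, in a trap of aspect ratio $\lambda$, with dipoles along the rotation axis. The rotation frequency $\Omega$ approaches the radial trap frequency. We measure wave numbers by $t=\hbar k^2/(4\pi M\Omega)$. Up to a positive factor, the two-dimensional couplings are [6]

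$$K_{jk}(t)=a_{jk}+a^{(d)}_{jk}F(t),\qquad F=3U-1,$$

$$U(t)=1-\sqrt\pi\,q\,e^{q^2}\mathrm{erfc}\,q=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}\frac{\zeta^2e^{-\zeta^2}}{\zeta^2+q^2}\,d\zeta,\qquad q^2=\frac{2\pi t}{\lambda}.\tag1$$

Here $a_{jk}$ and $a^{(d)}_{jk}\propto\mu_j\mu_k$ are the scattering and dipolar lengths.

Following Refs. [7,11], both species lie in the lowest Landau level and form translates of one lattice, with one vortex per cell. Its reciprocal vectors $(n,m)\in\mathbb Z^2$ have

$$t=\frac{(n-mx)^2}{y}+m^2y,\qquad 0\le x\le\tfrac12,\quad x^2+y^2\ge1.$$

The Fourier amplitudes of the densities have modulus $\rho_je^{-\pi t/2}$. The displacement between the species gives them a relative phase $n\phi_1+m\phi_2$. The part of the energy that depends on the lattice is therefore

$$E=\Theta+D,\qquad \Theta=\sum{}'v(t),\qquad D=\sum{}'w(t)\,[1+\cos(n\phi_1+m\phi_2)],\tag2$$

$$v=\big(\rho_1^2K_{11}+\rho_2^2K_{22}-2\rho_1\rho_2K_{12}\big)e^{-\pi t},\qquad w=2\rho_1\rho_2K_{12}\,e^{-\pi t}.$$

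A primed sum counts each nonzero pair $\pm(n,m)$ once. We set $N=n^2+m^2$ and call a vector even or odd according to $n+m$. The three shortest vectors have

$$t_1=1/y,\qquad t_2=y+x^2/y,\qquad t_3=y+(1-x)^2/y.$$

A configuration is *centered* if $\phi_1=\phi_2=\pi$. It is *rectangular* if $x=0$ and *rhombic* if $x^2+y^2=1$. The *honeycomb* is the interlaced triangular lattice, $x=1/2$, $y=\sqrt3/2$, $\phi_1=\phi_2=\pm2\pi/3$.

We assume $w\not\equiv0$ and

$$\rho_1^2a_{11}+\rho_2^2a_{22}-2\rho_1\rho_2a_{12}\ \ge\ \rho_1^2a^{(d)}_{11}+\rho_2^2a^{(d)}_{22}-2\rho_1\rho_2a^{(d)}_{12},\tag{M}$$

$$K_{12}(4)\ge0.\tag{R}$$

The right side of (M) is nonnegative, being proportional to $(\rho_1\mu_1-\rho_2\mu_2)^2$. Condition (M) is of miscibility type. For equal moments and densities and $a_{11}=a_{22}$, it reads $\delta\equiv a_{12}/a_{11}\le1$.

Condition (R) requires inter-species repulsion up to $t=4$. It holds for every $\lambda$ if $a_{12}\ge a^{(d)}_{12}$, and for every $a_{12}\ge0$ if $\lambda\ge50$. It also holds for the couplings of Ref. [6].

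We shall use four facts.

**(a) Elementary kernels.** By Eq. (1), $U$ is a positive mixture of functions $1/(t+c)$ with $c\ge0$, hence of decaying exponentials. So is $[U(t)-U(4)]/(4-t)$. By (M), $v$ is then a positive mixture of Gaussians $e^{-\sigma t}$ with $\sigma\ge\pi$. By (R), $w$ is a positive mixture of such Gaussians and of

$$(4-t)e^{-\sigma t}=(4+\partial_\sigma)e^{-\sigma t},\qquad\sigma\ge\pi.\tag3$$

An inequality linear in $v$ or in $w$ need only be proved for these kernels.

**(b) Pointwise bounds.** It follows that $w$ is positive, decreasing and convex for $t<4$. For $t_*<4$ and $t\ge t_*$,

$$-\frac{(t-4)_+}{4-t_*}\,e^{-\pi(t-t_*)}\le\frac{w(t)}{w(t_*)}\le e^{-\pi(t-t_*)}.\tag4$$

**(c) Tails.** For $y\le2.05$, Poisson summation gives

$$\sum{}'e^{-t/4}<5.8,\qquad\sum_{\rm even}{}'e^{-t/4}<2.65.\tag5$$

The leading terms are $(4\pi-1)/2$ and $(2\pi-1)/2$, with corrections below $10^{-3}$. Also, $(t-4)_+e^{-\pi t}\le1.21\times10^{-6}e^{-t/4}$. Hence the negative terms of $D$ total less than $0.01\,w(t_*)$ for any $t_*\le2.225$.

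If in addition $x\le0.39$, then $y>0.92$ and $t_1+t_2\le2.612$. The Gram matrix then gives $N\le2.15\,t$, and every even vector with $N\ge8$ has $t\ge5.29$.

**(d) Montgomery's lemmas [13].** For a Gaussian $v$, the sum $\Theta$ decreases with $x$ and increases with $y$ in the domain above.

## III. RESULTS

Subsection A states the phase diagram. Subsections B and C fix the displacement and the shape, and subsection D treats weak inter-species coupling. Subsection E gives the boundaries for the two mixtures.

### A. The vortex-lattice phase diagram

For a centered configuration, $E=\sum'f(t)$, where $f=v$ on odd vectors and $f=v+2w$ on even ones. The two shear stiffnesses of the centered square are

$$S_1=\sum{}'\big[4n^2m^2f''(N)+Nf'(N)\big],\qquad S_2=\sum{}'\big[(n^2-m^2)^2f''(N)+Nf'(N)\big].\tag6$$

Both are linear in the scattering and dipolar lengths.

**Theorem.** *Under (M) and (R), $E$ attains its minimum over all $(x,y,\phi_1,\phi_2)$, and at least one of $S_1,S_2$ is positive. Up to symmetries, the following hold.*

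1. *The centered square is a minimizer if and only if $S_1\ge0$ and $S_2\ge0$. It is then the only one.*
2. *If $S_2<0$, the unique minimizer is a centered rectangle. Its aspect ratio is the only root of $dE/dy=0$ in $(1,\sqrt3\,]$. This ratio increases with $a_{12}$, and equals $\sqrt3$ exactly when $v\equiv0$.*
3. *If $S_1<0$, a minimizer is either one uniquely determined centered rhombic lattice with $0<x\le0.39$, or it lies in the near-triangular region $x>0.39$, $y<1.3$. The second case is impossible if $S_1\ge-2w(2)$. The transitions at $S_1=0$ and $S_2=0$ are continuous.*
4. *Let $a_{jk}\ge0$ and $\epsilon=\min(1,\lambda^{-1/2})\max_{jk}a^{(d)}_{jk}/(a_{jk}+2a^{(d)}_{jk})$. There is an absolute constant $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, the only possible minimizer in the near-triangular region is the honeycomb.*

Parts 1–3 need no small parameter. Part 4 covers dipoles of any strength once the trap is flat enough.

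### B. Locking of the relative displacement

**Lemma 1.** *Every configuration with $y\ge2.05$ has higher energy than the centered rectangle with $y=\sqrt3$.*

*Proof.* Let $t_*=4/\sqrt3$. The rectangle has $D<6.001\,w(t_*)$. For a Gaussian $v$ it has $\Theta<1.04\,e^{-\sigma/\sqrt3}$, which is less than the single term $e^{-\sigma/y}$. It remains to compare $D$.

Put $R=\sqrt{y/2.05}$. For odd $n\le R$, let $t=n^2/y$ and $c=\cos n\phi_1$. The vectors $(n,0)$ and $(2n,0)$ contribute $(1+c)w(t)+2c^2w(4t)$ to $D$.

If $w(t)\ge4w(4t)$, this is at least $2w(4t)$. Otherwise Eq. (4) gives $t<0.15$, and it is at least $\frac78w(0.6)$. In both cases it is at least $2w(4/2.05)>6.16\,w(t_*)$.

There are $k\ge\max(1,R/3)$ such values of $n$. Moreover,

$$\sum{}'e^{-t/4}\le\tfrac12\big(1+2\sqrt{\pi y}\big)\big(1+2\sqrt{\pi/y}\big)<11R.$$

By Eq. (4), the negative terms of $D$ total less than $0.07k\,w(t_*)$. Thus $D>6.09\,w(t_*)$. ∎

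The minimum is therefore attained, and we take $y\le2.05$ from now on. Write $w_i=w(t_i)$, $\gamma_i=\phi_i-\pi$ and $s_i=|\sin(\gamma_i/2)|$. The triangle and Cauchy-Schwarz inequalities give

$$\sin^2\frac{n\gamma_1+m\gamma_2}2\le\Big(\frac{n^2}{w_1}+\frac{m^2}{w_2}\Big)\big(w_1s_1^2+w_2s_2^2\big).\tag7$$

**Lemma 2.** *For $x\le0.39$, the centered displacement is the unique minimizer of $D$.*

*Proof.* We have

$$D-D_{\rm centered}=2\sum{}'(-1)^{n+m+1}w(t)\sin^2\frac{n\gamma_1+m\gamma_2}2\ \ge\ 2(1-Q)\big(w_1s_1^2+w_2s_2^2\big).$$

Here $Q$ is the sum of $|w|(n^2/w_1+m^2/w_2)$ over even vectors with $w>0$ and odd vectors with $w<0$. We show that $Q<1$.

The bound that Eq. (4) gives for the vectors $(1,\pm1)$ increases with $x$. At $x=0.39$ it equals

$$e^{-0.22\pi/y}\big(1+e^{-1.56\pi/y}\big)\big(1+e^{-\pi(y-0.8479/y)}\big).$$

Divide the range of $y$ at $0.92,\ 0.94,\ 1,\ 1.2,\ 1.6,\ 2.05$. On each interval, evaluate the first two factors at the right end and the third at the left end. This gives the bounds $0.967,\ 0.953,\ 0.927,\ 0.824,\ 0.807$.

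The vectors $(2,0)$ and $(0,2)$ add at most $4e^{-3\pi/y}+4e^{-3\pi}$. By fact (c), all others add at most $4.2\times10^{-5}e^{\pi t_2}$. These additions total less than $0.006$ for $y\le1.2$, and less than $0.075$ in general. Hence $Q<0.98$. ∎

**Lemma 3.** *No minimizer has $x\ge0.39$ and $y\ge1.3$. If $S_1\ge-2w(2)$, no minimizer has $x\ge0.39$.*

*Proof.* Equation (7) with $n=m=1$ shows that the three shortest vectors contribute at least $2\min\{w_3,\,w_1w_2/(w_1+w_2)\}$ to $D$. By Eq. (4), this is at least $2w(\bar t)$ provided that

$$\bar t\ge y+\frac{0.3721}y,\qquad e^{-\pi(\bar t-1/y)}+e^{-\pi(\bar t-y-1/(4y))}\le1.\tag8$$

For Gaussians and $y\ge y_0$, fact (d) gives

$$\Theta\ge e^{-\sigma/y_0}+2e^{-\sigma(y_0+1/(4y_0))}.\tag9$$

*Case $y\le1.5$.* We compare with the centered square, using Table I. The expressions in Eq. (8) are convex in $y$, so they need checking only at the ends of each range.

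TABLE I. Constants for the comparison with the square. The last column bounds $\Phi$ from below at $\sigma=\pi,4,5,6,7,8$.

| $[y_0,y_1]$ | $\bar t$ | $\kappa$ | $\Psi(\pi)$ | $\Phi$ |
|---|---|---|---|---|
| $[\sqrt3/2,\,1]$ | 1.376 | 0.075 | 0.245 | 0.014 |
| $[1,\,1.1]$ | 1.44 | 0.055 | 0.313 | 0.013 |
| $[1.1,\,1.3]$ | 1.59 | 0.02 | 0.595 | 0.027 |
| $[1.3,\,1.5]$ | 1.75 | 0 | 0.386 | 0.40 |

Write $S_1=S^v+S^w$ for the parts due to $v$ and $w$. For $v=e^{-\sigma t}$, Eqs. (6) and (9) give

$$e^\sigma\big(\Theta-\Theta_{\rm sq}-\kappa S^v\big)\ge\Phi(\sigma)-0.001,$$

where $\Phi=C-B$ and

$$C=2\kappa\sigma+e^{\sigma(1-1/y_0)}+2e^{\sigma(1-y_0-1/(4y_0))}-2,\qquad B=\big[2+\kappa(8\sigma^2-4\sigma)\big]e^{-\sigma}.$$

For $\sigma\ge\pi$, both $B$ and $C$ are convex, and $B$ decreases. On $[\pi,8]$ we have $C''<0.06$ in the first two rows and $C''<0.1$ in the third. Between nodes, $\Phi$ can fall below its smaller nodal value by at most $\max C''/8$. Beyond $\sigma=8$, and throughout the last row, $C$ increases. Thus $\Theta-\Theta_{\rm sq}\ge\kappa S^v$.

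Next, $S^w=16w''(2)+8w'(2)+16w'(4)+\cdots$, with $w'(4)\le0$. Using fact (c),

$$D-D_{\rm sq}-\kappa S^w\ge2w(\bar t)-4w(2)-\kappa\big[16w''(2)+8w'(2)\big]-0.02\,w(2).$$

For a Gaussian, the first three terms equal $e^{-2\sigma}\Psi$, where

$$\Psi=2e^{(2-\bar t)\sigma}-4-\kappa(16\sigma^2-8\sigma).$$

For the kernel (3), they equal $e^{-2\sigma}(2\Psi+\Psi')$. In every row $\Psi'(\pi)>0$ and $\Psi''(\pi)>0$, and $\Psi''$ increases. So in both cases these terms are at least $\Psi(\pi)w(2)$. Adding the two estimates,

$$E-E_{\rm sq}\ge\kappa S_1+0.22\,w(2).$$

This is positive if $\kappa=0$ or $S_1\ge-2w(2)$.

*Case $y\ge1.5$.* We keep the vector $(2,0)$ as well. It adds $2w(4/y)$, at the cost of replacing $w_1$ by $w_1-4w(4/y)\ge0.95\,w_1$. Equation (8), with its first exponential divided by $0.95$, holds for $\bar t=y+0.3721/y$. The positive terms of $D$ are thus at least $2w(\bar t)+2w(4/y)$.

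We compare with a centered rectangle of ratio $y_*$, and put $t_*=y_*+1/y_*$. Values of $\Theta$ are given in units of $e^{-\sigma/y_*}$, and values of $D$ in units of $w(t_*)$.

For $1.5\le y\le1.65$, take $y_*=1.45$. The minimum of Eq. (9) over $\sigma$ exceeds $1.13$, while the rectangle has $\Theta<1.12$. Also $2w(\bar t)>4.58$, while the rectangle has $D<4.29$.

For $1.65\le y\le2.05$, take $y_*=1.6$. The corresponding values of $\Theta$ are $1.09$ and $1.07$. By convexity, $2w(\bar t)+2w(4/y)\ge4w(2.15)>5.06$, while the rectangle has $D<4.85$.

The negative terms, below $0.01$, affect neither comparison. ∎

### C. Selection of the lattice shape

We now consider centered configurations with $x\le0.39$. Put $X=(t_2-t_1)/2$, $Y=x/y$ and $Z=(t_1+t_2)/2$. Then

$$Z^2=1+X^2+Y^2,\qquad t=ZN-X(n^2-m^2)-2Ynm.$$

Rectangles have $Y=0$, and rhombic lattices have $X=0$. The maps $n\leftrightarrow m$ and $n\to-n$ preserve parity. Averaging over them replaces $e^{-\sigma t}$ by

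$$G=e^{-\sigma ZN}\cosh(\sigma Xu)\cosh(\sigma Yu'),\qquad u=|n^2-m^2|,\quad u'=2|nm|.\tag{10}$$

**Lemma 4.** *At a critical point of $E$, $XY=0$. Moreover, $S_2+(\pi-1)S_1>0$.*

*Proof.* Let $p=X\coth(\pi X)/Z$. The derivative

$$\mathcal L=\frac pX\,\partial_X+\frac{1-p}Y\,\partial_Y+\frac1Z\,\partial_Z$$

is tangent to the surface $Z^2=1+X^2+Y^2$. It gives $\mathcal LG=\sigma G\,\Gamma$, with

$$\Gamma=p\,u\frac{\tanh\sigma Xu}X+(1-p)\,u'\frac{\tanh\sigma Yu'}Y-\frac NZ.$$

Since $X\ge\ln y$, we have $e^{-\pi X}\le t_1$. Therefore

$$(1-p)Z=t_1-\frac{Xe^{-\pi X}}{\sinh\pi X}\ge\Big(1-\frac1\pi\Big)t_1.\tag{11}$$

Also $t_1\tanh(2\pi Y)/Y=\tanh(2\pi x/y)/x>2.13$. The integer $u$ is either $0$ or at least $1$, and $u'$ is either $0$ or at least $2$. Using $u+u'\ge N$, we obtain

$$0\le\frac{0.45\,u'}Z\le\frac{u+1.45\,u'-N}Z\le\Gamma\le\sigma N^2.$$

So for Gaussians every term of $\mathcal LE$ is nonnegative, and the terms $(1,\pm1)$ are positive.

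The kernel (3) occurs only on even vectors. Since $\partial_\sigma\Gamma\ge0$,

$$(4+\partial_\sigma)(\sigma G\,\Gamma)\ge\sigma\Gamma\,(4+\partial_\sigma)G.$$

As $Z\le1.306$, the vectors $(1,\pm1)$ contribute at least $1.91\,\sigma e^{-2.612\sigma}$. At $\sigma=\pi$ this exceeds $1.6\times10^{-3}$.

The others contribute at least $-\sigma^2\sum'_{\rm even}N^2(t-4)_+e^{-\sigma t}$. By fact (c), at $\sigma=\pi$ this sum is below $1.5\times10^{-5}$ for $N=4$ and below $1.01\times10^{-4}$ for $N\ge8$. The loss is thus less than $1.2\times10^{-3}$, and its ratio to the gain decreases with $\sigma$.

Hence $\mathcal LE>0$, which excludes a critical point with $XY\ne0$. The same bounds hold in the limit $X=Y=0$, where $\mathcal LE=[S_2+(\pi-1)S_1]/\pi$. ∎

On each of the two remaining lines we use $Z$ as the parameter, and primes now denote $d/dZ$. At the square, $E'=S_2$ on the rectangular line and $E'=S_1$ on the rhombic line.

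**Lemma 5.** *Take $\beta=5$ on the rectangular line and $\beta=2.5$ on the rhombic line. Then $D''+\beta D'>0$ and $\Theta''+\beta\Theta'\ge0$.*

*Proof.* Put $s=Z-\sqrt{Z^2-1}$. On the rectangular line, $s\ge0.4878$ and $Z\le1.269$. On the rhombic line, $s\ge0.6624$ and $Z\le1.087$; there we write $u$ for $u'$. Equation (10) becomes

$$G=e^{-bZ}h,\qquad h=\tfrac12\big(e^{-As}+e^{-A/s}\big),\qquad A=\sigma u,\quad b=\sigma(N-u).$$

Let $g(s)=e^{-As}$. The $Z$-derivatives of $h$ are divided differences in $s$, namely $h'=(s\,\partial_sg)[s,1/s]$ and $h''=2(s^2\partial_sg)[s,s,1/s,1/s]$. These identities can be checked on powers of $s$. With $\xi=A[rs+(1-r)/s]$, the Hermite-Genocchi formula gives

$$h'=\int_0^1A(\xi-1)e^{-\xi}\,dr,\qquad h''=\int_0^12r(1-r)A^2(\xi^2-6\xi+6)e^{-\xi}\,dr.\tag{12}$$

Furthermore,

$$I\equiv G''+\beta G'=e^{-bZ}\big[h''+(\beta-2b)h'\big]+b(b-\beta)G.\tag{13}$$

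Suppose $A>0$, so that $\xi>1$. Since $4r(1-r)\le1$ and $A\le\xi/s$, the integrand of $h''+\beta_0h'$ is nonnegative whenever

$$2\beta_0s\ge\frac{\xi(6\xi-\xi^2-6)}{\xi-1}.$$

The right side is below $4.63$ for all $\xi>1$. On the rhombic line $\xi\ge4.16$, and it is below $2.2$. We may therefore take $\beta_0=4.75$ on the rectangular line and $\beta_0=1.7$ on the rhombic one.

Either $b=0$ or $b>\beta$, and $0\le h'\le A^2Zh$. This gives three cases:

- If $A=0$, then $I=b(b-\beta)G>0$.
- If $b=0$, then $I\ge(\beta-\beta_0)h'>0$.
- Otherwise, $I\ge-2bA^2ZG$.

*Gaussian kernels.* Table II compares, at $\sigma=\pi$, the gain from the shortest odd or even vectors with the total loss from the third case.

TABLE II. Contributions to $\sum'I$. Parentheses identify the vectors that dominate each loss.

| Line | Parity | Gain exceeds | Loss is below |
|---|---|---|---|
| rectangular | odd | 0.023 | 0.011 ($N=5$, $t\ge4$) |
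| rhombic | odd | 0.13 | 0.018 ($N=5$, $t\ge3.73$) |
| rectangular | even | 0.0055 | 0.0001 ($N=10$, $t\ge6.44$) |
| rhombic | even | 0.063 | 0.0001 ($N=10$, $t\ge8.29$) |

The first gain uses $h'\ge\sigma e^{-\sigma}(1/p-1)$, with $p\le0.746$ from Eq. (11). The second and third are $2b(b-\beta)e^{-bZ}$, with $b=\sigma$ and $b=2\sigma$. The fourth is $1.6h'$, where Jensen's inequality gives $h'\ge A(AZ-1)e^{-AZ}$ with $A=2\sigma$. Longer vectors are bounded using $t\ge sN$.

Each ratio of loss to gain decreases with $\sigma$. So the odd and even sums are separately positive.

*The kernel (3).* We must show that $(4+\partial_\sigma)\sum'_{\rm even}I>0$. By Eqs. (12) and (13), $I$ is a superposition of terms $P(\sigma)e^{-\sigma T}$. Here $P$ has degree at most four, and $T$ lies between the two values of $t$ averaged in $G$. For $N\ge8$, and for $N=4$ with $T\ge4+2/\sigma$, the absolute values of the monomials in $P$ add up to at most $0.52\,\sigma^4N^2T^2$.

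For $N=2$ on the rectangular line, the gain is multiplied by at least $4-2Z+2/\sigma$. It then exceeds $0.011$ at $\sigma=\pi$.

For $N=2$ on the rhombic line, the prefactors of $e^{-\xi}$ in $h'$ and in $h''+\beta_0h'$ are nonnegative and increase with $\sigma$. Since $T\le3.02$, the gain exceeds $0.98\times0.063>0.06$.

For $N=4$, $P/\sigma^2$ is positive and increasing. Each of the two pairs therefore loses at most

$$0.52\,\sigma^4N^2\max_T\,T^2(T-4-2/\sigma)_+e^{-\sigma T}.$$

At $\sigma=\pi$ the total is below $0.0023$.

For $N\ge8$, each pair loses at most $0.52\,\sigma^4N^2T^2(T-4+4/\sigma)e^{-\sigma T}$, evaluated at the least possible $T$. On the rectangular line the total is below $0.0055$, mostly from $N=10$ with $T=6.44$. On the rhombic line it is below $0.029$, mostly from $N=8$ with $T=5.29$.

The losses are thus below $0.008$ and $0.032$, against gains of $0.011$ and $0.06$. As $\sigma$ grows, the losses decrease at least as fast as $\sigma^4e^{-4\sigma}$. The gains decrease no faster than $\sigma e^{-2.54\sigma}$. ∎

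*Proof of parts 1–3.* By Lemmas 1–4, a minimizer outside the near-triangular region is centered and lies on one of the two lines. Lemma 3 excludes that region when $S_1\ge-2w(2)$.

By Lemma 5, $e^{\beta Z}E'$ is strictly increasing on each line. If the corresponding stiffness is nonnegative, $E$ increases strictly away from the square. If it is negative, the square is not a minimizer, and $E$ has at most one critical point with $Z>1$. That point tends to the square as the stiffness tends to zero. By Lemma 4, at most one stiffness is nonpositive. This proves part 1, part 3, and the uniqueness in part 2.

At $y=\sqrt3$ the even sublattice is triangular, so $D'=0$ by symmetry. Lemma 5 then gives $D'<0$ for $y<\sqrt3$. By fact (d), $\Theta'>0$ for $y>1$ unless $v\equiv0$. The root therefore satisfies $y\le\sqrt3$, with equality exactly when $v\equiv0$.

Raising $a_{12}$ transfers a multiple of $e^{-\pi t}$ from $v$ to $w$. This lowers $E'$ on $1<y\le\sqrt3$, so the root moves to larger $y$. ∎

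### D. The triangular phase

Part 4 is a stability argument based on two results of Luo and Wei [10]. Let

$$E_\alpha=\sum{}'e^{-\pi t}\,[1+\alpha\cos(n\phi_1+m\phi_2)].$$

- For $0<\alpha\le1$, every minimizer of $E_\alpha$ is either the honeycomb or a centered lattice with $x\le\cos(1.1859\ldots)<0.38$. The honeycomb occurs only for $\alpha\le0.1723\ldots$ (their Theorem 1.1).
- At $\alpha_0=7/40$, the Hessian of $E_{\alpha_0}$ in $(x,y,\phi_1,\phi_2)$ is positive definite at the honeycomb (their Sec. 4).

*Proof of part 4.* Divide $E$ by $v(0)+w(0)$ and write it as $\Theta_*+\alpha J_*$. Here

$$\alpha=\frac{w(0)}{v(0)+w(0)}\in(0,1],\qquad \Theta_*=\sum{}'\frac{v+w}{v(0)+w(0)},\qquad J_*=\sum{}'\frac{w}{w(0)}\cos(n\phi_1+m\phi_2).$$

Equation (1) gives $1-U\le\min(1,\sqrt\pi q)$ and $t^j|\partial_t^jU|\le j!\,(1-U)$ for $j\ge1$. Hence, as $\epsilon\to0$, $\Theta_*$ and $J_*$ converge in $C^2$ to their Gaussian counterparts, uniformly for $y\le2.05$.

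Suppose part 4 fails. Then there are near-triangular minimizers other than the honeycomb along a sequence with $\epsilon\to0$. Pass to a subsequence on which both they and $\alpha$ converge.

If $\lim\alpha>0$, the first cited result shows that the limit is the honeycomb and that $\lim\alpha<\alpha_0$. If $\lim\alpha=0$, the limiting lattice is triangular by fact (d). Its phases minimize the Gaussian $J_*$, so they are those of the honeycomb [14].

The Gaussian $\Theta_*$ has a positive definite Hessian in $(x,y)$ at the triangular lattice. Indeed, that Hessian is isotropic by symmetry, and its trace is proportional to $\sum'(\pi^2t^2-2\pi t)e^{-\pi t}>0$. For small $\epsilon$, the energy

$$\Big(1-\frac\alpha{\alpha_0}\Big)\Theta_*+\frac\alpha{\alpha_0}\big(\Theta_*+\alpha_0J_*\big)$$

is therefore strictly convex in a fixed ball about the honeycomb. By threefold symmetry, the honeycomb is a critical point for all radial kernels. It is thus the only minimizer in that ball, which is a contradiction. ∎

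### E. The $^{164}$Dy-$^{162}$Dy and $^{168}$Er-$^{164}$Dy mixtures

We adopt the couplings of Ref. [6]: $\lambda=20$, $a_{12}=50a_0$, $a_{11}=a_{22}=a$ and $\rho_1=\rho_2=\rho$, where $a_0$ is the Bohr radius. The dipolar lengths $(a^{(d)}_{11},a^{(d)}_{22},a^{(d)}_{12})$ are $(131,131,131)a_0$ for Dy-Dy and $(66,131,94)a_0$ for Er-Dy. We neglect the mass differences of 1.2% and 2.4%.

Equation (1) gives the following values, with derivatives taken with respect to $t$.

| $t$ | $F$ | $F'$ | $F''$ |
|---|---|---|---|
| 1 | 0.2537 | −0.4793 | 0.4829 |
| 2 | −0.0722 | −0.2266 | 0.1312 |
| 4 | −0.3643 | −0.0958 | 0.0318 |

Thus $K_{12}(4)=2.3a_0$ for Dy-Dy and $15.8a_0$ for Er-Dy, and (R) holds. Let $\Delta_\pm=a^{(d)}_{11}+a^{(d)}_{22}\pm2a^{(d)}_{12}$. To the digits shown, the shells $N\le5$ in Eq. (6) give

$$\frac{S_1}{2\rho^2}=-0.1475\,a+0.3953\,a_{12}-0.0552\,\Delta_-+0.0063\,\Delta_+,$$

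$$\frac{S_2}{2\rho^2}=0.5591\,a-0.6040\,a_{12}+0.2040\,\Delta_--0.00015\,\Delta_+.$$

With $\Delta_\pm=0$, these reproduce the non-dipolar thresholds $0.373$ and $0.926$ of Refs. [7,10]. Table III lists the dipolar results.

TABLE III. Optimal lattices as functions of $\delta=a_{12}/a$.

| Mixture | Range of (M) | Square | Rectangular |
|---|---|---|---|
| no DDI | $\delta\le1$ | $0.373\le\delta\le0.926$ | $0.926<\delta\le1$ |
| Dy-Dy | $\delta\le1$ | $0.320\le\delta\le0.923$ | $0.923<\delta\le1$ |
| Er-Dy | $\delta\le0.917$ | $0.340\le\delta\le0.917$ | absent |

For Dy-Dy, the DDI cancels exactly on odd vectors, since $\Delta_-=0$. It barely moves the upper boundary, but it lowers the rhombic-square boundary by 14%.

For Er-Dy, the unequal moments raise $S_2$, which stays positive throughout the range of (M). No rectangular phase occurs there.

Both the upper Dy-Dy boundary and the absence of an Er-Dy rectangular phase agree with Ref. [6]. Those simulations used rotation frequencies up to $0.9$ of the trap frequency, outside the lowest Landau level, so only qualitative agreement should be expected.

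## IV. SUMMARY AND CONCLUSION

We have proved necessary and sufficient conditions for the square vortex lattice of a rapidly rotating dipolar mixture, minimizing over all cell shapes and displacements. We have also determined the whole rectangular branch and the onset of the rhombic one. The result allows unequal moments and densities, finite thickness, and dipolar lengths larger than the scattering lengths. For flat traps or weak dipoles, the honeycomb, rhombic, square and rectangular lattices are the only phases.

Like the theorem of Luo and Wei [10], the result concerns locally uniform states with one vortex of each species per cell. For a single non-dipolar component that restriction has recently been removed [15], but we have not removed it here. We also do not treat unequal masses, finite rotation frequencies, or the stripes and domain walls beyond (M). Finally, $\epsilon_0$ is not explicit, so for $\epsilon\ge\epsilon_0$ the near-triangular minimizers with $S_1<-2w(2)$ remain unclassified.
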